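\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\title{A moment proof of almost-sure uniqueness\\ of the Gaussian location NPMLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wang's theorem that, in any dimension and for any sample size, almost every dataset has exactly one nonparametric maximum likelihood estimator in the Gaussian location mixture model. The original proof depends on the recent theorem that all such estimators have finite support. Ours needs no finiteness result, no dual certificate, and no minimal linear dependence. At almost every dataset all solutions have the same posterior means, and an induction on the degree extends this agreement to all posterior moments. The Weierstrass approximation theorem then identifies the solutions. An appendix applies the same argument to known heteroscedastic covariances and to any closed parameter set.
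\end{abstract}

\paragraph{Note on preparation.}
This paper was written by an AI model; see the declaration following Section~\ref{sec:proof}.

\section{Introduction}

Write $\Pcal(\Theta)$ for the set of Borel probability measures on a closed set $\Theta\subseteq\R^d$. Each $\pi\in\Pcal(\R^d)$ determines a Gaussian location mixture with density
\[
p_\pi(x)=\int\varphi_d(x-\theta)\,d\pi(\theta),\qquad \varphi_d(x)=(2\pi)^{-d/2}e^{-\|x\|^2/2}.
\]
The nonparametric maximum likelihood estimators (NPMLEs) of a dataset $X=(x_1,\ldots,x_n)\in\R^{nd}$ are the solutions of
\begin{equation}\label{eq:npmle}
\max_{\pi\in\Pcal(\R^d)}\ell_X(\pi),\qquad \ell_X(\pi):=\sum_{i=1}^n\log p_\pi(x_i).
\end{equation}
We let $\conv(X)$ be the convex hull of the observations. The phrase \emph{almost every} always refers to Lebesgue measure on $\R^{nd}$.

Problem~\eqref{eq:npmle} always has a single solution when $d=1$~\cite{lindsay1993}, but three observations in the plane can have infinitely many NPMLEs~\cite[Lemma~2]{soloff2025}. Whether uniqueness holds almost surely was left open in~\cite{ghosh2026} and~\cite[Section~4]{wang2026finite}, and Wang~\cite{wang2026unique} showed that it does. That proof starts from the finite support of \emph{every} NPMLE~\cite[Theorem~2]{wang2026finite}, which in turn comes from the theorem that a finite homoscedastic Gaussian mixture has only finitely many modes. Jiang~\cite{jiang2026} obtains uniqueness from generic linear independence instead, but under the additional condition that all extreme solutions have at most $n/(2d+2)$ atoms. We prove the full theorem without using the discreteness of any solution.

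Only two classical facts about~\eqref{eq:npmle} are needed; see~\cite{lindsay1983,soloff2025}. Their standard proofs are included in Section~\ref{sec:proof}.

\begin{proposition}[Elementary NPMLE properties]\label{prop:basic}
Let $X$ be any dataset.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item An NPMLE exists, and every NPMLE is supported in $\conv(X)$.
\item If $\widehat\pi_0$ and $\widehat\pi_1$ are NPMLEs, then so is their average, and $p_{\widehat\pi_0}(x_i)=p_{\widehat\pi_1}(x_i)$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{theorem}[{Wang~\cite[Theorem~1]{wang2026unique}}]\label{thm:uniqueness}
Let $n,d\geq1$. For almost every $X\in\R^{nd}$, problem~\eqref{eq:npmle} has exactly one solution.
\end{theorem}

\begin{remark}[Number of atoms]
A unique NPMLE has at most $n$ support points, because some solution always does~\cite[Lemma~1]{soloff2025}. We do not use this fact; a direct proof of the bound closes Appendix~\ref{app:hetero}.
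\end{remark}

By Theorem~\ref{thm:uniqueness}, a sample with a joint Lebesgue density has a unique NPMLE with probability one. Our argument also recovers the heteroscedastic extension~\cite[Theorem~A.1]{wang2026unique}. In Appendix~\ref{app:hetero} we prove it with the mixing distribution confined to an arbitrary closed set, a setting in which the finite-support theorem can fail.

The proof takes two ideas from~\cite{wang2026unique}. The first is to differentiate the optimal value with respect to the data: Lemma~\ref{lem:means} is a version of Lemmas~1 and~2 there, and Cox~\cite{cox2020} had earlier used derivatives in the data to prove almost-sure uniqueness of optimizers. The second is that these derivatives multiply a perturbation of a solution by a coordinate of $\theta$. Wang uses this once, on a minimal linear dependence among finitely many atoms. The new point is that the multiplication can be \emph{iterated}, starting from the difference of any two solutions, discrete or not. Iteration produces every monomial, and this replaces both the finite-support theorem and the linear algebra. The dual certificate, which Wang uses to control the mass of a perturbation, is replaced by a choice of sign.

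\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
The nearest-point projection onto $\conv(X)$ fixes $\conv(X)$ and moves every other point strictly closer to each $x_i$. Pushing $\pi$ forward by this map therefore strictly increases $\ell_X$, unless $\pi$ is already supported in $\conv(X)$. On the weakly compact set $\Pcal(\conv(X))$, the continuous function $\ell_X$ attains its maximum. This proves~(i). Part~(ii) holds because $\pi\mapsto p_\pi(x_i)$ is linear and the logarithm is strictly concave.
\end{proof}

For a given dataset, denote the kernel and the posterior mean at observation $i$ by
\begin{equation}\label{eq:means}
k_i(\theta):=\varphi_d(x_i-\theta),\qquad m_i(\pi):=\frac{\int\theta\,k_i\,d\pi}{\int k_i\,d\pi}\in\R^d.
\end{equation}

\begin{lemma}[Equality of posterior means]\label{lem:means}
For almost every $X$, all NPMLEs $\widehat\pi$ have the same posterior means $m_1(\widehat\pi),\ldots,m_n(\widehat\pi)$.
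\end{lemma}
\begin{proof}
Up to a term that does not involve $\pi$, the log-likelihood $\ell_X(\pi)$ equals
\[
F_\pi(X):=\sum_{i=1}^n\log\int e^{x_i\cdot\theta-\|\theta\|^2/2}\,d\pi(\theta)\leq\frac12\sum_{i=1}^n\|x_i\|^2.
\]
By H\"older's inequality $F_\pi$ is convex in $X$, so $F:=\sup_\pi F_\pi$ is a finite convex function on $\R^{nd}$. In each coordinate direction, the Borel set where the left and right derivatives of $F$ differ meets every line with that direction in a countable set. By Fubini's theorem, all partial derivatives of $F$ exist at almost every $X$.

Let $\widehat\pi$ be an NPMLE at such an $X$. The function $F-F_{\widehat\pi}$ is nonnegative and vanishes at $X$, so
\[
\nabla_{x_i}F(X)=\nabla_{x_i}F_{\widehat\pi}(X)=m_i(\widehat\pi),
\]
where the compact support of $\widehat\pi$ justifies differentiating under the integral. The left side does not depend on $\widehat\pi$.
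\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Fix $X$ as in Lemma~\ref{lem:means}, let $\widehat\pi_0,\widehat\pi_1$ be NPMLEs, and put
\[
\widehat\pi:=\tfrac12(\widehat\pi_1+\widehat\pi_0),\qquad \mu:=\tfrac12(\widehat\pi_1-\widehat\pi_0).
\]
Then $|\mu|\leq\widehat\pi$, and $\widehat\pi$ is an NPMLE supported in $\conv(X)$ by Proposition~\ref{prop:basic}. We show by induction on the degree that every monomial $f$ in $\theta=(\theta_1,\ldots,\theta_d)$ satisfies
\begin{equation}\label{eq:moments}
\int f\,k_i\,d\mu=0,\qquad i=1,\ldots,n.
\end{equation}
The case $f=1$ is Proposition~\ref{prop:basic}(ii).

Suppose that $f$ satisfies~\eqref{eq:moments}. As $f$ is bounded on $\conv(X)$ and $|\mu|\leq\widehat\pi$, the measure
\[
\nu:=\widehat\pi+tf\mu
\]
is nonnegative whenever $|t|$ is small. Take such a $t\neq0$, with its sign chosen so that the mass $c=1+t\int f\,d\mu$ of $\nu$ is at most one. By~\eqref{eq:moments}, $\int k_i\,d\nu=\int k_i\,d\widehat\pi>0$ for all $i$. Hence $c>0$ and
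\[
\ell_X(\nu/c)=\ell_X(\widehat\pi)-n\log c\geq\ell_X(\widehat\pi).
\]
So $\nu/c$ is an NPMLE as well, and Lemma~\ref{lem:means} gives
\[
0=m_i(\nu/c)-m_i(\widehat\pi)=\frac{t\int\theta f\,k_i\,d\mu}{\int k_i\,d\widehat\pi},\qquad i=1,\ldots,n.
\]
This is~\eqref{eq:moments} for $\theta_1f,\ldots,\theta_df$, and the induction is complete.

The finite signed measure $k_1\mu$ on the compact set $\conv(X)$ thus annihilates every polynomial. Polynomials are uniformly dense in the continuous functions on $\conv(X)$ by the Weierstrass approximation theorem, so $k_1\mu=0$. Since $k_1>0$, we get $\mu=0$, that is, $\widehat\pi_0=\widehat\pi_1$. Existence is Proposition~\ref{prop:basic}(i).
\end{proof}

\section*{Declaration of AI use}

The arguments and text of this paper were produced by Claude, an AI model made by Anthropic, building on the work credited in the introduction. They have not been reviewed by a human or checked in a proof assistant.

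\appendix
\numberwithin{theorem}{section}
\numberwithin{proposition}{section}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\section{Heteroscedastic Gaussian location mixtures}\label{app:hetero}

Following Soloff, Guntuboyina, and Sen~\cite{soloff2025}, give the observations known positive-definite covariances $\Sigma=(\Sigma_1,\ldots,\Sigma_n)$. Fix also a nonempty closed set $\Theta\subseteq\R^d$. With $\varphi_{\Sigma_i}$ the density of $N(0,\Sigma_i)$, the problem becomes
\begin{equation}\label{eq:hetero}
\max_{\pi\in\Pcal(\Theta)}\ell_{X,\Sigma}(\pi),\qquad \ell_{X,\Sigma}(\pi):=\sum_{i=1}^n\log\int k_i\,d\pi,\qquad k_i(\theta):=\varphi_{\Sigma_i}(x_i-\theta).
\end{equation}
Define $m_i(\pi)$ from these kernels as in~\eqref{eq:means}.

\begin{theorem}\label{thm:hetero}
Let $n,d\geq1$, and fix $\Sigma$ and $\Theta$ as above. For almost every $X\in\R^{nd}$, problem~\eqref{eq:hetero} has exactly one solution $\widehat\pi$, and $|\supp(\widehat\pi)|\leq n$.
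\end{theorem}

The case $\Theta=\R^d$ is~\cite[Theorem~A.1]{wang2026unique}. Han, Shen, and Wu~\cite[Section~1.1]{han2026}, who work on a cube with identity covariance, remark that almost-sure uniqueness persists under their constraint. For general $\Theta$ there is no finite-support theorem valid at every dataset: if $\Theta$ is the unit circle, $n=1$, $\Sigma_1=I_2$, and $x_1=0$, then every element of $\Pcal(\Theta)$ is a solution.

\paragraph{Adaptation of the earlier proof.}
Projection onto $\conv(X)$ is no longer available, so existence and compact support need another short argument. The convex function acquires factors $\Sigma_i^{-1}$, and the induction stays as it is. The heteroscedastic finiteness theorems~\cite{amendola2026,okuno2026} used in~\cite{wang2026unique} play no role.

\subsection*{Proof of Theorem~\ref{thm:hetero}}

\begin{proposition}[Elementary heteroscedastic NPMLE properties]\label{prop:hetero}
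For every $X$, problem~\eqref{eq:hetero} has a solution, and each solution has compact support. Any two solutions give the same values to the integrals of $k_1,\ldots,k_n$, and their average is a solution.
\end{proposition}
\begin{proof}
The $k_i$ are positive, continuous, and vanish at infinity. Thus $\nu\mapsto\prod_i\int k_i\,d\nu$ is continuous on the vaguely compact set of nonnegative measures on $\Theta$ of mass at most one, and it attains a positive maximum there. A maximizer has mass one, since otherwise rescaling would improve it, so it solves~\eqref{eq:hetero}.

Let $\widehat\pi$ be a solution and put $a_i:=\int k_i\,d\widehat\pi$. Choose a closed ball $B$ with $\widehat\pi(B)>0$ outside which $k_i<a_i$ for all $i$. If $\widehat\pi(B)<1$, then
\[
\int_Bk_i\,d\widehat\pi>a_i-a_i\bigl(1-\widehat\pi(B)\bigr)=a_i\,\widehat\pi(B),\qquad i=1,\ldots,n,
\]
so conditioning $\widehat\pi$ on $B$ would increase the likelihood. Hence $\widehat\pi(B)=1$. The last assertion again follows from strict concavity of the logarithm.
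\end{proof}

\begin{lemma}[Equality of posterior means]\label{lem:hetero}
For almost every $X$, all solutions $\widehat\pi$ of~\eqref{eq:hetero} have the same posterior means $m_1(\widehat\pi),\ldots,m_n(\widehat\pi)$.
\end{lemma}
\begin{proof}
Up to a term that does not involve $\pi$, the objective equals
\[
F_\pi(X):=\sum_{i=1}^n\log\int\exp\bigl(x_i^\top\Sigma_i^{-1}\theta-\tfrac12\theta^\top\Sigma_i^{-1}\theta\bigr)\,d\pi(\theta)\leq\frac12\sum_{i=1}^nx_i^\top\Sigma_i^{-1}x_i.
\]
As in Lemma~\ref{lem:means}, $F:=\sup_{\pi\in\Pcal(\Theta)}F_\pi$ is finite and convex, so its partial derivatives exist at almost every $X$. At such an $X$, each solution satisfies $\nabla_{x_i}F(X)=\nabla_{x_i}F_{\widehat\pi}(X)=\Sigma_i^{-1}m_i(\widehat\pi)$, which determines $m_i(\widehat\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hetero}]
Fix $X$ as in Lemma~\ref{lem:hetero} and let $\widehat\pi_0,\widehat\pi_1$ be solutions. Repeat the proof of Theorem~\ref{thm:uniqueness}, with Proposition~\ref{prop:hetero} and Lemma~\ref{lem:hetero} in place of Proposition~\ref{prop:basic} and Lemma~\ref{lem:means}, and with the compact set $K:=\supp(\widehat\pi_0)\cup\supp(\widehat\pi_1)$ in place of $\conv(X)$. Every measure $\nu/c$ built there is supported in $K\subseteq\Theta$, hence is feasible. We conclude that $\widehat\pi_0=\widehat\pi_1$.

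Suppose the unique solution $\widehat\pi$ had more than $n$ support points. Take $n+1$ disjoint bounded Borel sets of positive $\widehat\pi$-measure. Some nontrivial linear combination $h$ of their indicators solves the $n$ equations $\int h\,k_i\,d\widehat\pi=0$. For a small $t\neq0$ of suitable sign, $(1+th)\widehat\pi$ is nonnegative, has mass at most one, and gives each $k_i$ the same integral as $\widehat\pi$. Its normalization is then a solution, and so equals $\widehat\pi$. Thus $h$ is constant $\widehat\pi$-almost everywhere, and $\int h\,k_1\,d\widehat\pi=0$ forces the constant to be zero. This contradicts the choice of $h$.
\end{proof}

\end{document}
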